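\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{uthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\makeatletter\let\c@equation\c@lemma\makeatother
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Cov}{Cov}
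\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Tow}{Tow}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\title[Functorial factorizations without generators]{Functorial factorizations for homotopy theories without generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct model categories with functorial factorizations for homotopy theories that are not assumed to have a set of generators. Every locally small stable $\infty$-category with products and coproducts is presented by a proper model category with functorial factorizations. In particular, every stable model category has the homotopy theory of one whose factorizations are functorial. The same holds unstably whenever colimits of chains of some fixed length are stable under pullback, or dually; examples include small functors, ind- and pro-objects, and locally cartesian closed $\infty$-categories. For an arbitrary locally small bicomplete $\infty$-category we obtain functorial factorizations and all the other axioms, but with a weakened limit axiom.
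\end{abstract}

\maketitle

\section{Introduction}

Quillen's factorization axiom \cite{Q} asks only that factorizations exist. Later accounts \cite{Hir,Hov} ask that they be functorial, since this is what produces replacement functors, framings, and point-set derived functors. Given a set of generators, the small object argument supplies functoriality at no cost. The resulting homotopy theories are also well understood: by work of Dugger, Simpson, and Lurie, combinatorial model categories present exactly the presentable $\infty$-categories \cite{D}, \cite[A.3.7.6]{HTT}.

Without a set of generators, functoriality is a real problem. Barthel and Riehl \cite{BR} solve it for Hurewicz model structures, where all lifting problems against a given map factor through a single, functorially constructed, generic one. Chorny's generalized small object argument \cite{Ch} applies when they factor through a set of lifting problems, but it is functorial only if this solution set is. For the model categories of small functors \cite{CD,BCR} no such choice is given, and Biedermann remarks that he does not expect functorial factorizations in general \cite[\S6]{Bi}. The corresponding problem for pro-categories is studied in \cite{BS}.

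In all of this work the underlying category is fixed. We ask instead whether functoriality restricts the \emph{homotopy theory}. The $\infty$-category of a model category is locally small and has small limits and colimits \cite[2.5.9]{BHH}; we call such an $\infty$-category \emph{bicomplete}. Which bicomplete $\infty$-categories come from model categories with functorial factorizations?

\begin{uthm}
Let $\cC$ be a bicomplete $\infty$-category.
\begin{itemize}
\item[(a)] $\cC$ is presented by a proper model structure with functorial factorizations on a locally small category that has initial and terminal objects, pushouts along cofibrations, and pullbacks along fibrations.
\item[(b)] Suppose that, for some infinite regular cardinal $\lambda$, colimits of $\lambda$-chains are stable under pullback in $\cC$ or in $\cC^{\op}$. Then this category can be taken to have all small limits and colimits.
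\end{itemize}
\end{uthm}

The hypothesis in (b) is automatic when $\cC$ is stable, so in the stable case the question is answered completely. It also holds for small functors, for ind- and pro-objects, and for locally cartesian closed $\infty$-categories. We have not been able to remove it from (b).

The proof has three steps. First we make solution sets functorial. Rather than choosing a solution for each lifting problem, we take all systems of solutions that are bounded in size and compatible with every quotient of the problem. This gives a simplicial model category $\cE$ with functorial factorizations whose $\infty$-category contains $\cC$ as a reflective subcategory. Next we turn the reflection into an endofunctor $\Theta$ of $\cE$. The reflection need not be accessible, so we use a homotopy colimit over subobjects of homotopy limits over quotients. Finally we pass to towers
\[X_0\to\Theta X_0\to X_1\to\Theta X_1\to\cdots.\]
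The local objects are cofinal in such a tower. This supplies the exactness needed for an argument of Bousfield--Friedlander type \cite{BF}.

The closest earlier result we know that makes no assumption on generators is Szumi\l o's theorem that cocomplete $\infty$-categories correspond to cofibration categories \cite{Sz}. It provides one half of a model structure, and we borrow from it the use of simplicial sets over $\cC$ as the objects of an ordinary category. The idea of well-ordering the objects of a large category in order to cover it by a better behaved one goes back to Ku\v cera \cite{K}. The model structure on $\cE$ follows the pattern of \cite[II.4]{Q}; simplicial objects in free coproduct completions are treated by H\"ormann \cite{Ho}. The limit axiom in (a) is Thomason's \cite{W}.

Section \ref{solution} constructs the solution sets. Sections \ref{ambient1} and \ref{ambient2} construct $\cE$ and $\Theta$. Section \ref{towers} studies towers and proves the main theorem.

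\subsection*{Conventions}
``Small'' refers to a fixed Grothendieck universe, and ordinals are small. The $\infty$-categories we present are quasi-categories no larger than the universe. Model categories are locally small and have small limits and colimits. We write $\cM_\infty$ for the $\infty$-category obtained by inverting the weak equivalences of $\cM$, and say that $\cM$ \emph{presents} $\cC$ if $\cM_\infty\simeq\cC$. The $\infty$-category of small spaces is $\cS$.

\section{Functorial solution sets}\label{solution}

Fix a bicomplete $\infty$-category $\cC$. We take $\cC$ to be minimal, so that equivalent objects are equal and a small set of objects spans a small simplicial set \cite[2.3.3.8, 5.4.1.2]{HTT}. Write $\cC$ as the union of an increasing sequence of small full subcategories $\cC_\alpha$ indexed by the ordinals, and put $\mu_\alpha=\aleph_\alpha+|\cC_\alpha|$.

\subsection{Formal limits and test objects}

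A \emph{diagram} is a small simplicial set $O$ with a map $p\colon O\to\cC$. Let $\cK$ be the \emph{opposite} of the ordinary category of diagrams and maps over $\cC$. We write $O_k$ for the diagram corresponding to $k\in\cK$. The category $\cK$ is locally small and has all small limits and all nonempty small colimits.

Under straightening \cite[2.2.1.2]{HTT}, a diagram determines the functor $\overline O=\colim_{x\in O^{\op}}\Map(px,-)$ from $\cC$ to $\cS$, and
\begin{equation}\label{eq:cones}
\Map\bigl(\overline O,\Map(c,-)\bigr)\simeq\Map(c,\lim p).
\end{equation}
Taking limits therefore defines a functor $\gamma\colon\cK\to\cC$. We write both $\gamma k$ and $\gamma O_k$ for its value at $k$.

\begin{defn}
An object $t\in\cK$ is a \emph{test object of level $\alpha$} if $O_t$ is a left fibration over $\cC_\alpha$ that has an initial object and at most $2^{2^{\mu_\alpha}}$ simplices. We always take test objects from a fixed skeleton of $\cK$. Those of level $\alpha$ then span a small full subcategory $\cT_\alpha$. Let $\cT_{\le\alpha}$ and $\cT$ be the full subcategories spanned by the test objects of level at most $\alpha$ and of any level.
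\end{defn}

A test object of high level realizes strictly all maps to formal limits of lower level.

\begin{lemma}\label{lem:test}
Let $t\in\cT_\beta$, and let $O_k\subset O_{k'}$ be diagrams over $\cC_\beta$.
\begin{itemize}
\item[(i)] The functor $\gamma$ induces an equivalence from the simplicial set $\Hom_\cC(O_k\times\Delta^\bullet,O_t)$ to $\Map(\gamma t,\gamma k)$.
\item[(ii)] Given $u\colon t\to k$, every lift of $\gamma u$ to $\gamma k'$ is homotopic, as a lift, to the image of a strict lift $t\to k'$ of $u$.
\end{itemize}
\end{lemma}

\begin{proof}
The simplicial set in (i) is the derived mapping space in the covariant model structure over $\cC_\beta$. Left Kan extension along $\cC_\beta\subset\cC$ is fully faithful, so this space is $\Map(\overline O_k,\overline O_t)$. Since $O_t$ has an initial object, $\overline O_t\simeq\Map(\gamma t,-)$, and \eqref{eq:cones} gives (i). Restriction along $O_k\subset O_{k'}$ is a Kan fibration between these mapping complexes, which gives (ii).
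\end{proof}

The next lemma is a form of double Isbell conjugation.

\begin{lemma}\label{lem:plus}
Let $\cK_0\subset\cK$ be a small full subcategory. For all sufficiently large $\beta$ there are a functor $k\mapsto k^+$ from $\cK_0$ to $\cT_\beta$ and a natural map $k^+\to k$ that is inverted by $\gamma$.
\end{lemma}

\begin{proof}
Take $\beta$ so large that each diagram $O$ in $\cK_0$ lies over $\cC_\beta$, has its limit in $\cC_\beta$, and has at most $\mu_\beta$ simplices. Put $P=(\cC_\beta)_{/O}$ and $O^+=(\cC_\beta)_{P/}$. The tautological map $P\star O\to\cC_\beta$ gives a natural map $O\to O^+$. We have $|P|\le2^{\mu_\beta}$, so $O^+$ is a left fibration over $\cC_\beta$ of the permitted size.

A limit cone on $O$ is a final object of $P$. Hence $P\to\cC_\beta$ has colimit $\gamma O$, and $O^+$ has an initial object over $\gamma O$. Restricting $P\star O^+\to\cC_\beta$ to the final object of $P$ gives a limit cone on $O^+$ that extends the one on $O$. Thus $\gamma O^+\to\gamma O$ is an equivalence.
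\end{proof}

\subsection{Hull systems}

The \emph{rank} $\rho(O)$ of a diagram is the least $\alpha$ such that $O$ lies over $\cC_\alpha$, $|O|\le\mu_\alpha$, and $\gamma O'\in\cC_\alpha$ for every simplicial subset $O'\subset O$. Passing to a simplicial subset does not increase the rank.

\begin{defn}
A \emph{hull system} on $O$ is a functor $H$ from the poset of simplicial subsets of $O$ to diagrams, with a natural map $O'\to H(O')$, such that each $H(O')$ is the diagram of a test object of level at most $\rho(O')$.
\end{defn}

The hull systems on $O$ form a small set, and they restrict along injections of diagrams.

\begin{lemma}\label{lem:hull}
For every test object $t$ there is a hull system $H$ on $O_t$ with compatible maps $H(O)\to O_t$ extending the inclusions $O\subset O_t$.
\end{lemma}

\begin{proof}
Let $t$ have level $\beta$, and let $I$ be the poset of simplicial subsets of $O_t$. We first adjoin limit cones to all of them at once, as in \cite[\S4.2.3]{HTT}. For $O\in I$, let $\Lambda(O)$ be the simplicial subset of $I^{\op}\star O_t$ that is the union of the joins $\sigma\star O_n$ over all chains $\sigma=(O_0\supsetneq\dots\supsetneq O_n)$ with $O_0\subset O$. It contains $O$ and increases with $O$. It is a cone whose initial vertex $[O]$ is the vertex of $I^{\op}$ given by $O$.

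We extend $O_t\to\cC$ to $\Lambda(O_t)$ by induction on $n$. For $n=0$, choose a limit cone on $O_0$. For $n>0$ we must extend from $\partial\Delta^n\star O_n$ to $\Delta^n\star O_n$. This is possible because the corresponding map $\partial\Delta^n\to\cC_{/O_n}$ takes the last vertex to a final object. Each $\Lambda(O)$ now lies over $\cC_{\rho(O)}$.

Call $O$ \emph{low} if $\rho(O)\le\beta$. Let $\Lambda'\subset\Lambda(O_t)$ be spanned by the vertices of $O_t$, the vertex $[O_t]$, and the vertices $[O]$ with $O$ low. Then $\Lambda'$ lies over $\cC_\beta$. It is a cone with initial vertex $[O_t]$, so $\gamma\Lambda'\to\gamma O_t$ is an equivalence. By Lemma \ref{lem:test}(ii), the identity of $O_t$ extends to a map $\Lambda'\to O_t$ over $\cC$.

For low $O$, define $H(O)$ by applying Quillen's small object argument, with $\omega$ steps and with respect to the left horn inclusions, to $\Lambda(O)\to\cC_{\rho(O)}$. This is functorial in $O$. The inclusion of $[O]$ in $H(O)$ is left anodyne, so $[O]$ is initial, and $|H(O)|\le2^{\mu_{\rho(O)}}$. Thus $H(O)$ is, up to isomorphism, a test object of level $\rho(O)$. Choose a solution to each left horn lifting problem against $O_t\to\cC_\beta$. These choices extend the maps $\Lambda(O)\subset\Lambda'\to O_t$ to compatible maps $H(O)\to O_t$.

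For all other $O$, put $H(O)=O_t$, which is permitted because $\beta<\rho(O)$. Since the low subsets are closed downwards, this defines a hull system.
\end{proof}

\subsection{Covers}

Let $\Fam(\cK)$ be the free coproduct completion of $\cK$. An object is a small family $(k_s)_{s\in S}$. A map to $(k'_{s'})_{s'\in S'}$ is a function $f\colon S\to S'$ with maps $k_s\to k'_{fs}$. This category is locally small, complete, and cocomplete. Indeed, one forms the limit or colimit of the index sets, and over each element of it the corresponding limit or connected colimit in $\cK$. For $k\in\cK$, the functor $\Hom(k,-)$ preserves coproducts.

\begin{prop}\label{prop:cover}
There are an endofunctor $\Cov$ of $\Fam(\cK)$ and a natural map $\Cov X\to X$ such that $\Cov X$ is a coproduct of test objects and every map from a test object to $X$ lifts to $\Cov X$.
\end{prop}

\begin{proof}
Let $X$ have diagrams $(O_s)_{s\in S}$. The summands of $\Cov X$ are indexed by triples $(s,\sim,H)$, where $\sim$ is a simplicial equivalence relation on $O_s$ over $\cC$ and $H$ is a hull system on $O_s/{\sim}$. The summand has diagram $H(O_s/{\sim})$, and maps to $X$ by $O_s\to O_s/{\sim}\to H(O_s/{\sim})$.

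A map $f\colon X\to X'$ includes maps $O'_{fs}\to O_s$. Pulling back $\sim$ gives a relation $\sim'$ and an injection $O'_{fs}/{\sim'}\to O_s/{\sim}$, along which $H$ restricts to a hull system $H'$. We send $(s,\sim,H)$ to $(fs,\sim',H')$, using the map $H'(O'_{fs}/{\sim'})\to H(O_s/{\sim})$ that is part of $H$. No choices are involved, and $\Cov$ is a functor.

Finally, a map $t\to X$ is a map $O_s\to O_t$ for some $s$. Let $\sim$ be its kernel, and restrict the hull system of Lemma \ref{lem:hull} to its image. The map $H(O_s/{\sim})\to O_t$ is the required lift.
\end{proof}

\section{The ambient model category I}\label{ambient1}

In this section we embed $\cC$ reflectively in the $\infty$-category of a model category with functorial factorizations.

\subsection{The model structure}

Let $\cE$ be the category of simplicial objects in $\Fam(\cK)$, with its usual simplicial structure $(X\otimes A)_n=\coprod_{A_n}X_n$. We regard objects of $\Fam(\cK)$ as constant simplicial objects. Each $X\in\cE$ defines a simplicial presheaf on $\cT$ by $NX(t)=\Hom(t,X_\bullet)$.

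\begin{prop}\label{prop:E}
The category $\cE$ is a proper simplicial model category with functorial factorizations, in which $f$ is a weak equivalence or a fibration when $Nf$ is one objectwise. Cofibrations are degreewise inclusions of summands, and $N$ preserves pushouts along them and their transfinite composites.
\end{prop}

\begin{proof}
Let $f\colon X\to Y$ be a map, and let $j\colon A\to B$ range over either the boundary inclusions or the horn inclusions. Lifting problems of $t\otimes j$ against $f$ are the same as maps from $t$ to
\[\Sq_j(f)=(X^A\times_{Y^A}Y^B)_0.\]
By Proposition \ref{prop:cover}, they all factor through the canonical square from $\coprod_j\Cov\Sq_j(f)\otimes j$ to $f$. This is a generic lifting problem in the sense of \cite{BR}. Push it out and repeat $\omega$ times. The result is a functorial factorization of $f$ whose left factor is a relative cell complex on the maps $t\otimes j$.

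In each degree such a complex just adds summands. Hence $N$ takes it to a relative cell complex on the maps $\cT(-,t)\times j$. Since $A$ is finite, the right factor has the right lifting property against all $t\otimes j$. In the case of horns, the left factor is also a weak equivalence. The retract argument gives the remaining model axioms. The structure is simplicial because $N(X^A)=(NX)^A$.

Inclusions of summands are closed under retracts, which gives the last assertion. Since $N$ also preserves limits, properness is inherited from simplicial sets.
\end{proof}

Let $\cP(\cT)\subset\Fun(\cT^{\op},\cS)$ be the closure of the representables under small colimits. The functor $N\colon\cE_\infty\to\Fun(\cT^{\op},\cS)$ preserves coproducts and pushouts. The test objects generate $\cE_\infty$ under small colimits, and $\Map(t,X)\simeq NX(t)$. It follows that $N$ is an equivalence onto $\cP(\cT)$, and we identify the two.

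\subsection{The reflection}

The functor $\gamma$ on $\cT$ extends to a colimit-preserving functor $L\colon\cP(\cT)\to\cC$ \cite[5.3.6.2]{HTT}. If $hc$ denotes the presheaf $\Map(\gamma-,c)$ on $\cT$, then $\Map(LX,c)\simeq\Map(X,hc)$. We must show that $hc$ belongs to $\cP(\cT)$ and that $Lhc\simeq c$.

\begin{lemma}\label{lem:L}\leavevmode
\begin{itemize}
\item[(i)] If a map in $\cP(\cT)$ is an equivalence on $\cT_\beta$ for all sufficiently large $\beta$, then it is inverted by $L$.
\item[(ii)] For every $k\in\cK$, the canonical map $Lk\to\gamma k$ is an equivalence.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\alpha$ so that the presheaves in question are left Kan extended from $\cT_{\le\alpha}$. For such a presheaf $X$, the object $LX$ is the colimit of $\gamma$ over $\cT_{\le\alpha}/X$. Apply Lemma \ref{lem:plus} to $\cT_{\le\alpha}$, together with $k$ in case (ii). Sending $t\to X$ to $t^+\to t\to X$ gives maps
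\[LX\simeq\colim_{\cT_{\le\alpha}/X}\gamma t^+\longrightarrow\colim_{\cT_\beta/X}\gamma\longrightarrow LX,\]
natural in $X$, whose composite is the identity. The middle term depends only on the restriction of $X$ to $\cT_\beta$, which proves (i).

When $X=k$, each $t^+\to k$ factors naturally through $k^+\to k$. The displayed composite therefore factors through $\gamma k^+\to Lk$, which consequently has a section. Since $\gamma k^+\to Lk\to\gamma k$ is an equivalence, so are both of these maps.
\end{proof}

\begin{prop}\label{prop:reflective}
The functor $h$ takes values in $\cP(\cT)$ and is a fully faithful right adjoint to $L$.
\end{prop}

\begin{proof}
We build a sequence $\emptyset=X_0\to X_1\to\cdots$ in $\cP(\cT)$ over $hc$. Represent $X_i$ by a fibrant object of $\cE$. A \emph{problem at $t$} is a map $\partial\Delta^n\to X_i(t)$ together with a filler of its image in $hc(t)$. We claim that there is a small set of problems from which every problem is obtained, up to homotopy, by restriction along a map of test objects.

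The sphere in a problem is a map $u\colon t\to k$ to one of the summands $k$ of $(X_i^{\partial\Delta^n})_0$, so we may fix $n$ and $k$. By Lemma \ref{lem:L}(ii), the composite $k\otimes\partial\Delta^n\to X_i\to hc$ is induced by a map $\gamma k\to c^{\partial\Delta^n}$. Fillers for $u$ are thus the same as lifts of $\gamma u$ to
\[e=\gamma k\times_{c^{\partial\Delta^n}}c.\]
The map $e\to\gamma k$ determines a cone $\Delta^0\star O_k\to\cC$, that is, a map $k'\to k$ with $\gamma k'\simeq e$. Suppose that $t\in\cT_\beta$ and that this cone lies over $\cC_\beta$. By Lemma \ref{lem:test}(ii), every problem at $t$ comes from a map $t\to k'$. It is therefore restricted from the problem at one of the summands of $\Cov k'$. The remaining test objects form a small set, and each carries a small set of problems up to homotopy. This proves the claim.

Obtain $X_{i+1}$ by attaching a cell $t\otimes\Delta^n$ for each problem in this set. Every problem for $X_i$ is solved in $X_{i+1}$. Hence $\colim X_i\to hc$ is an objectwise equivalence, and $hc\in\cP(\cT)$.

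It remains to see that $Lhc\to c$ is an equivalence. Let $\widehat c\in\cE$ be given in degree $m$ by the constant diagram $\Delta^m\to\{c\}$. As a presheaf, $\widehat c$ is the realization of the $\widehat c_m$, so $L\widehat c\simeq c$ by Lemma \ref{lem:L}(ii). By Lemma \ref{lem:test}(i), the adjoint map $\widehat c\to hc$ is an equivalence on $\cT_\beta$ whenever $c\in\cC_\beta$. Lemma \ref{lem:L}(i) shows that $L$ inverts it, which finishes the proof.
\end{proof}

We call an object of $\cE$ \emph{local} if it is equivalent to some $hc$, and a map an \emph{$L$-equivalence} if $L$ inverts it. Cofibrations that are $L$-equivalences will be called \emph{$L$-trivial}. By Proposition \ref{prop:E}, they are closed under pushout and transfinite composition.

\section{The ambient model category II}\label{ambient2}

We now realize the reflection $hL$ by an endofunctor of $\cE$. The usual bar construction for rectifying a coherent functor is not available, since it would be indexed by the large category $\cE$. We use instead that each object of $\cE$ has only a small set of subobjects and quotients.

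\subsection{Subobjects and quotients}

Call a map $f$ in $\Fam(\cK)$ an \emph{embedding} if it is injective on indices and each $O'_{fs}\to O_s$ is surjective. Call it a \emph{quotient map} if it is surjective on indices and, for each $s'$, the maps $O'_{s'}\to O_s$ with $fs=s'$ are jointly injective. Quotient maps and embeddings form an orthogonal factorization system, which we apply degreewise to $\cE$. Cofibrations are embeddings.

Up to isomorphism, each $X\in\cE$ has a small set of quotients. Its subobjects have canonical representatives, given by subsets of the index sets and equivalence relations on the diagrams. They form a small poset $\Sub X$. Taking images along $f\colon X\to Y$ gives a map $f_*\colon\Sub X\to\Sub Y$ and quotient maps $X'\to f_*X'$, strictly functorially in $f$.

Let $\Sigma(X)$ be the category whose objects are the simplices $\sigma=(X_0\subset\dots\subset X_n)$ of $\Sub X$, with an arrow $\sigma\to\theta^*\sigma$ for each $\theta\colon[m]\to[n]$. The first-vertex functor $\Sigma(X)\to\Sub X$ is an $\infty$-categorical localization at the arrows with $\theta(0)=0$, and is in particular cofinal \cite[7.3.15, 7.1.10]{Ci}. Since $\Sub X$ has a greatest element, we obtain the following.

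\begin{lemma}\label{lem:vertex}
If $G\colon\Sigma(X)\to\cE_\infty$ inverts the arrows with $\theta(0)=0$, then its value at the $0$-simplex $(X)$ maps by an equivalence to $\colim G$. \qed
\end{lemma}

For $\sigma$ as above, define a small category $D(\sigma)$. Its objects are pairs consisting of an index $i\in[n]$ and a quotient map $X_i\to W$, with $W$ in a fixed skeleton of $\cE$. Its morphisms are the commutative squares under $X_i\subset X_j$ for $i\le j$. Taking $W$ gives a functor $D(\sigma)\to\cE$, and $D(\sigma)$ has an initial object with $W\cong X_0$. Reindexing and precomposition give functors
\[D(\theta^*\sigma)\to D(\sigma),\qquad D(f_*\sigma)\to D(\sigma)\]
over $\cE$. They are strictly functorial in $\theta$ and $f$ and commute with one another.

\subsection{Rectifying the reflection}

Identify $\cE_\infty$ with the coherent nerve of the simplicial category $\cE^\circ$ of fibrant and cofibrant objects. For a small simplicial set $O$ and a map $F\colon O\to\cE_\infty$, let $\holim F$ be the limit in $\cE$ of the adjunct $\mathfrak C[O]\to\cE^\circ$, weighted by $x\mapsto\mathfrak C[\Delta^0\star O](0,x)$. This object represents the limit of $F$ in $\cE_\infty$ \cite[\S6]{RV}. By construction it is strictly functorial under restriction along maps $O'\to O$. If $F$ comes from an ordinary functor, every strict cone on $F$ induces a map to $\holim F$, compatibly with restriction.

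\begin{lemma}\label{lem:theta0}
There are a functor $\Theta_0\colon\cE\to\cE$ with local values and a natural $L$-trivial cofibration $X\to\Theta_0X$.
\end{lemma}

\begin{proof}
Let $Q$ be cofibrant replacement, and let $bX\in\cE^\circ$ be the fibrant replacement of $QX$. Let $F\colon\cE\times\Delta^1\to\cE_\infty$ restrict to $b$ on $\cE\times\{0\}$ and represent the unit $b\to hLb$. For $J=\{0\}$, $\{1\}$, or $\Delta^1$, use the Bousfield--Kan formula to define
\[B_J(X)=\hocolim_{\sigma\in\Sigma(X)}Q\holim\bigl(F|_{D(\sigma)\times J}\bigr),\qquad
B(X)=\hocolim_{\sigma\in\Sigma(X)}QbX_0.\]
These are ordinary endofunctors of $\cE$. The inclusions $X_0\subset X$, the strict cones from $bX_0$, and restriction in $J$ give natural maps
\[X\leftarrow QX\to bX\leftarrow B(X)\to B_{\{0\}}(X)\leftarrow B_{\Delta^1}(X)\to B_{\{1\}}(X).\]
Each homotopy limit is computed at an initial object, so Lemma \ref{lem:vertex} applies to all four homotopy colimits. Evaluating at $\sigma=(X)$ shows that the last map is equivalent to the unit $bX\to hLbX$, and that all the others are weak equivalences.

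Call a natural transformation $A\to C$ of endofunctors \emph{good} if its components are $L$-equivalences with local targets. The last map above is good. A good map can be precomposed with a natural weak equivalence. It can also be made a cofibration by functorial factorization, and then pushed out along a natural weak equivalence $A\to A'$; the result is good by left properness. Moving along the zigzag produces a good cofibration out of the identity functor.
\end{proof}

We will need the functor to behave well on cofibrations. One more bar construction achieves this.

\begin{prop}\label{prop:theta}
There are a functor $\Theta\colon\cE\to\cE$ with local values and a natural $L$-trivial cofibration $X\to\Theta X$ such that, for every cofibration $X\to Y$, the map
\[Y\cup_X\Theta X\longrightarrow\Theta Y\]
is an $L$-trivial cofibration. In particular, $\Theta$ preserves cofibrations and weak equivalences.
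\end{prop}

\begin{proof}
For an endofunctor $G$ of $\cE$, put
\[|G|(X)=\int^{X'\in\Sub X}GX'\otimes(\Sub X)_{X'/},\]
where posets are identified with their nerves. This is functorial in $X$ by taking images. The nerves contract compatibly onto the vertex $X$, so the natural map $|G|(X)\to GX$ is a simplicial homotopy equivalence. Define
\[\Theta X=X\cup_{|\id|(X)}|\Theta_0|(X).\]
The map $|\id|(X)\to|\Theta_0|(X)$ is built by attaching, for each chain $X_0\subsetneq\dots\subsetneq X_n$, the pushout-product of $X_0\to\Theta_0X_0$ with $\partial\Delta^n\to\Delta^n$. It is therefore a cofibration, and so is $X\to\Theta X$. By left properness, $\Theta X\to\Theta_0X$ is a weak equivalence.

If $X\to Y$ is a cofibration, then $\Sub X$ is a lower set of $\Sub Y$. Hence $\Theta Y$ is obtained from $Y\cup_X\Theta X$ by attaching the pushout-products indexed by the remaining chains. This cofibration is an $L$-equivalence by two-out-of-three.
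\end{proof}

\section{Model structures on towers}\label{towers}

To localize $\cE$ at $\Theta$ by the method of \cite{BF}, we would need $L$ to preserve certain pullbacks, and there is no reason that it should. It does preserve pullbacks of local objects. We exploit this by replacing objects with chains in which the local objects are cofinal.

\subsection{Towers}

Fix an infinite regular cardinal $\lambda$.

\begin{defn}
A \emph{tower} is a chain $X\colon\lambda\to\cE$ together with an extension of each map $X_\alpha\to X_{\alpha+1}$ to $\Theta X_\alpha$. Its \emph{value} is $vX=\colim_\alpha LX_\alpha\in\cC$. We write $\Tow_\lambda$ for the category of towers.
\end{defn}

Put $\ell_{\alpha+1}X=\Theta X_\alpha$, and $\ell_\alpha X=\colim_{\beta<\alpha}X_\beta$ when $\alpha$ is zero or a limit. A tower is then specified recursively by objects $X_\alpha$ and maps $\ell_\alpha X\to X_\alpha$, as in the theory of Reedy categories and its generalizations \cite{Sh}. The category $\Tow_\lambda$ is locally small, complete, and cocomplete. Limits are levelwise, and the colimit $Z$ of a diagram $(X^i)$ is given recursively by
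\[Z_\alpha=\ell_\alpha Z\cup_{\colim_i\ell_\alpha X^i}\colim_iX^i_\alpha.\]

\begin{defn}\label{def:classes}
A map of towers $X\to Y$ is
\begin{itemize}
\item a \emph{weak equivalence} if $vX\to vY$ is an equivalence;
\item a \emph{cofibration} if each $X_\alpha\cup_{\ell_\alpha X}\ell_\alpha Y\to Y_\alpha$ is a cofibration in $\cE$;
\item a \emph{fibration} if each $X_\alpha\to Y_\alpha$ is a fibration in $\cE$ and each
\[X_\alpha\longrightarrow Y_\alpha\times_{hvY}hvX\]
is an equivalence in $\cE_\infty$.
\end{itemize}
\end{defn}

A map is both a fibration and a weak equivalence exactly when it is a levelwise trivial fibration. By Proposition \ref{prop:theta}, a cofibration of towers is a cofibration in the projective model structure on $\cE^\lambda$.

\begin{lemma}\label{lem:reedy}\leavevmode
\begin{itemize}
\item[(i)] Cofibrations lift against levelwise trivial fibrations, and every map factors functorially as a cofibration followed by a levelwise trivial fibration.
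\item[(ii)] Every map factors functorially as a levelwise weak equivalence followed by a levelwise fibration.
\item[(iii)] Each functor $X\mapsto LX_\alpha$ preserves pushouts along cofibrations.
\end{itemize}
\end{lemma}

\begin{proof}
Lifts are constructed one level at a time. To factor $X\to Y$ through $Z$, factor $X_\alpha\cup_{\ell_\alpha X}\ell_\alpha Z\to Y_\alpha$ in $\cE$, by recursion on $\alpha$. Using cofibrations and trivial fibrations gives (i). Using trivial cofibrations and fibrations gives (ii). Indeed, $X\to Z$ is then inductively a projective trivial cofibration below $\alpha$, so $\ell_\alpha X\to\ell_\alpha Z$ is a trivial cofibration.

For (iii), let $P$ be the pushout of a cofibration $A\to B$ along $A\to X$. Then $X\to P$ is a cofibration, and $P_\alpha$ is the pushout of
\[X_\alpha\cup_{\ell_\alpha X}\ell_\alpha P\longleftarrow A_\alpha\cup_{\ell_\alpha A}\ell_\alpha B\longrightarrow B_\alpha.\]
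All three pushouts here are along cofibrations. Arguing by induction on $\alpha$, it therefore suffices to show that $L\ell_\alpha$ takes our square to a pushout. At a successor this holds because $L\Theta\simeq L$.

At a limit we use the following fact: if $X\to Y$ is a projective cofibration of $\alpha$-chains, then $\colim Y$ is the homotopy pushout of $\colim X\leftarrow\hocolim X\to\hocolim Y$. To see this, replace $X\to Y$ by a cofibration $X'\to Y'$ of cofibrant chains. By left properness, $X\cup_{X'}Y'\to Y$ is a weak equivalence between cofibrant objects under $X$, so it is preserved by $\colim$. Applying the fact to $A\to B$ and $X\to P$ completes the induction.
\end{proof}

\begin{lemma}\label{lem:R}
There is a natural weak equivalence of towers $X\to RX$ such that each $(RX)_\alpha\to hvRX$ is an equivalence.
\end{lemma}

\begin{proof}
Let $X'\to X$ be a functorial cofibrant replacement in $\cE^\lambda$. Factor the map from $X'$ to the constant chain at $\colim X'$ as a projective cofibration $X'\to Y'$ followed by a levelwise weak equivalence. Put $Y=X\cup_{X'}Y'$. Then $X\to Y$ is a projective cofibration. By left properness, it induces an equivalence on homotopy colimits, and the transition maps of $Y$ are weak equivalences.

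We construct a tower $R=RX$ and a map of chains $Y\to R$ such that each map
\[Y^\sharp_\alpha:=Y_\alpha\cup_{\colim_{\beta<\alpha}Y_\beta}\colim_{\beta<\alpha}R_\beta\longrightarrow R_\alpha\]
is an $L$-trivial cofibration. Each $Y_\alpha\to R_\alpha$ is then an $L$-trivial cofibration as well. If $\alpha$ is zero or a limit, put $R_\alpha=\Theta Y^\sharp_\alpha$. If $\alpha=\beta+1$, let $R_\alpha$ be $\Theta$ applied to the pushout of
\[Y^\sharp_\alpha\longleftarrow R_\beta\cup_{X_\beta}\Theta X_\beta\longrightarrow\Theta R_\beta.\]
The left map uses $\Theta X_\beta\to X_\alpha\to Y_\alpha$, and the right map is an $L$-trivial cofibration by Proposition \ref{prop:theta}. The pushout provides the structure map $\Theta R_\beta\to R_\alpha$ and makes $X\to R$ a map of towers.

The construction is functorial, and $vX\to vR$ is an equivalence. The objects $R_\alpha$ are local and the transition maps are $L$-equivalences, so $R_\alpha\simeq hvR$.
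\end{proof}

\subsection{Exactness}

A chain $(c_\alpha)$ in $\cC$ with colimit $c$ is \emph{universal} if, for every $e\to c$, the map $\colim_\alpha(c_\alpha\times_ce)\to e$ is an equivalence. It is \emph{essentially constant} if the ind-object it defines lies in $\cC$. In the latter case the chain is also essentially constant in $\cC_{/c}$, and its colimit is preserved by every functor, so it is universal. We apply both adjectives to a tower $X$ by applying them to the chain $(LX_\alpha)$.

\begin{lemma}\label{lem:exact}
Let $X\to Y$ be a fibration of towers and let $B\to Y$ be a map with $B$ universal. Then $P=B\times_YX\to B$ is a fibration, and $vP\simeq vB\times_{vY}vX$. If $B$ is essentially constant, so is $P$.
\end{lemma}

\begin{proof}
Put $e=vB\times_{vY}vX$. By right properness of $\cE$ and the definition of a fibration,
\begin{equation}\label{eq:pullback}
P_\alpha\simeq B_\alpha\times_{hvB}he,
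\end{equation}
naturally in $\alpha$. The interleaved chain $B_0\to\Theta B_0\to B_1\to\Theta B_1\to\cdots$ lies over $hvB$. Pull it back along $he\to hvB$ and apply $L$. The resulting chain over $e$ has two cofinal subchains. One is $(LP_\alpha)$. The other is $(LB_\alpha\times_{vB}e)$, because $\Theta B_\alpha$ is local and $h$ preserves pullbacks.

The second subchain has colimit $e$, and is essentially constant if $B$ is. The same therefore holds for the first. Thus $vP\simeq e$, and \eqref{eq:pullback} says that $P\to B$ is a fibration.
\end{proof}

\begin{defn}
We say that $\cC$ satisfies the \emph{chain hypothesis} if there is an infinite regular cardinal $\lambda$ such that every $\lambda$-chain in $\cC$ is universal.
\end{defn}

\begin{example}\label{ex:stable}
If $\cC$ is stable, then pullbacks commute with all colimits, so the hypothesis holds with $\lambda=\omega$. It also holds if $\cC$ is locally cartesian closed.
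\end{example}

\begin{example}\label{ex:presheaves}
Let $\mathcal A$ be locally small. Suppose that $\cC$ is a full subcategory of $\Fun(\mathcal A^{\op},\cS)$ that contains the representables and is closed under colimits of $\lambda$-chains. Limits in $\cC$ are then objectwise, so the hypothesis holds. This covers the presentable $\infty$-categories and, whenever they are bicomplete, the $\infty$-categories of small presheaves and of ind-objects on $\mathcal A$. Pro-objects are covered by duality. The hypothesis also passes to left exact localizations, whether or not they are accessible.
\end{example}

\subsection{The main theorem}

Part (b) of the theorem in the introduction follows from the next result, applied either to $\cC$ or to $\cC^{\op}$. In the second case one takes the opposite of the resulting model category.

\begin{thm}\label{main}
Let $\cC$ be a bicomplete $\infty$-category, and let $\cM$ be either
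\begin{itemize}
\item[(a)] the full subcategory of essentially constant towers in $\Tow_\omega$, or
\item[(b)] all of $\Tow_\lambda$, if $\cC$ satisfies the chain hypothesis for $\lambda$.
\end{itemize}
Then $\cM$ has initial and terminal objects, pushouts along cofibrations, and pullbacks along fibrations; in case (b) it has all small limits and colimits. The classes of Definition \ref{def:classes} form a proper model structure on $\cM$ with functorial factorizations, and $v$ induces an equivalence $\cM_\infty\simeq\cC$.
\end{thm}

\begin{cor}\label{cor:stable}
A stable $\infty$-category is presented by a model category with functorial factorizations if and only if it is locally small and has small products and coproducts. The model category can be taken to be pointed and proper.
\end{cor}

\begin{proof}
Necessity is \cite[2.5.9]{BHH}. Conversely, such an $\infty$-category is bicomplete, and Theorem \ref{main}(b) applies by Example \ref{ex:stable}. The map $\emptyset\to1$ is a weak equivalence in the left proper model category $\cM$. Hence $\cM$ is Quillen equivalent to $1/\cM$ \cite[\S2]{R}, which inherits properness and functorial factorizations.
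\end{proof}

\begin{cor}
Let $\mathcal N$ be a model category whose factorizations are not assumed to be functorial. If $\mathcal N$ is stable, or more generally if $\mathcal N_\infty$ or its opposite satisfies the chain hypothesis, then there is a proper model category $\cM$ with functorial factorizations such that $\cM_\infty\simeq\mathcal N_\infty$. \qed
\end{cor}

\begin{proof}[Proof of Theorem \ref{main}]
For $A\in\cE$, let $sA$ be the free tower on $A$, defined by $(sA)_0=A$ and $(sA)_\alpha=\ell_\alpha sA$ for $\alpha>0$. Its transition maps are $L$-trivial cofibrations, so it is essentially constant and $vsA\simeq LA$.

In case (a), $\cM$ thus contains the free towers, including the initial one. It also contains the terminal tower and the towers $RX$, and is closed under levelwise weak equivalences. It is closed under pullbacks along fibrations by Lemma \ref{lem:exact}. It is closed under pushouts along cofibrations by Lemma \ref{lem:reedy}(iii), since $\cC$ is closed under pushouts in its ind-category. So in both cases the constructions below stay inside $\cM$, and every object of $\cM$ is universal.

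The two-out-of-three and retract axioms are clear. Lemma \ref{lem:reedy}(i) provides one lifting axiom and one functorial factorization. Fibrations are closed under composition by their definition, and under pullback by Lemma \ref{lem:exact}.

For the other factorization of a map $X\to Y$, use Lemma \ref{lem:reedy}(ii) to factor $RX\to RY$ as $RX\to Z\to RY$. Since $Z_\alpha\simeq hvZ$ and $(RY)_\alpha\simeq hvRY$, the map $Z\to RY$ is a fibration. By Lemma \ref{lem:exact}, $P=Y\times_{RY}Z\to Y$ is a fibration and $vP\simeq vZ$. Hence $X\to P$ is a weak equivalence. Factoring it by Lemma \ref{lem:reedy}(i) expresses $X\to Y$ as a trivial cofibration followed by a fibration. Each step is functorial.

Now consider a lifting problem of a trivial cofibration $A\to B$ against a fibration $X\to Y$. Factor $A\to B\times_YX$ as a weak equivalence $A\to Z$ followed by a fibration. Then $Z\to B$ is a fibration and a weak equivalence, so by Lemma \ref{lem:reedy}(i) it has a section under $A$. The composite $B\to Z\to X$ solves the problem.

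The model structure is proper because $v$ preserves pushouts along cofibrations and pullbacks along fibrations, by Lemmas \ref{lem:reedy}(iii) and \ref{lem:exact}.

Finally, put $rX=(RX)_0$, so that $LrX\simeq vX$. The functors $s\colon\cE\rightleftarrows\cM\colon r$ exchange $L$-equivalences and weak equivalences. There are natural weak equivalences $srX\to RX\leftarrow X$ and a natural $L$-equivalence $A\to rsA$. Thus $s$ identifies $\cM_\infty$ with the localization of $\cE_\infty$ at the $L$-equivalences. By Proposition \ref{prop:reflective}, $L$ identifies this localization with $\cC$. Since $vs\simeq L$, the proof is complete.
\end{proof}

\begin{rmk}
The chain hypothesis enters only because equalizers, coequalizers, and infinite limits and colimits of essentially constant towers have no evident reason to be universal. Whether every bicomplete $\infty$-category has a presentation with both functorial factorizations and all small limits and colimits is not settled here.
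\end{rmk}

\end{document}
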